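\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{Approximate Counting, the Lov\'asz Local Lemma\\ and a Single Linear Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moitra's theorem that the solutions of a bounded degree CNF formula can be approximately counted and sampled in polynomial time once the width is a large enough multiple of the logarithm of the degree. The proof rewrites indicator functions using two operations: splitting on whether a clause is satisfied, and averaging over a few variables. The result is one linear identity per clause, with explicit coefficients. Summing the identity gives the deterministic counting algorithm, and reading it as a flow gives the sampler. The analysis rests on the local lemma, which we prove, and a bound on a binomial coefficient. It applies to width $k$ and degree $d$ whenever $k \geq 2\log d + 2\log k + 5$.
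\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\Phi$ be a CNF formula with $n$ variables and $m$ clauses. Suppose that every clause has between $k$ and $2k$ variables and that no variable occurs in more than $d$ clauses. If $k$ is slightly larger than $\log d$, then $\Phi$ has a solution by the Lov\'asz Local Lemma \cite{EL}, and the algorithm of Moser and Tardos \cite{MT} finds one. Counting the solutions is harder. Bez\'akov\'a et al.\ \cite{BGGGS} showed that approximating their number is $NP$-hard when $k \leq 2\log d - O(1)$.

Moitra \cite{M} proved that approximate counting and approximate sampling are both tractable for $k \gtrsim 60 \log d$. His proof marks a subset of the variables, couples two conditional distributions and recovers marginal probabilities from a linear program. Later work improved and extended the theorem using projected Markov chains \cite{FGYZ}, adaptive freezing of variables \cite{JPV}, recursive computation of marginals \cite{HWY} and a coupling that treats one constraint at a time \cite{WY}.

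Recently Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ} reached the optimal leading constant $2$. They regroup the inclusion--exclusion formula according to a canonically chosen $2$-tree, a structure that goes back to Alon \cite{Alon}. This yields a nonlinear recursion for conditional probabilities, and they show that errors contract under the recursion. Samplers for the same range were given by Achlioptas \cite{Ach}, by Jain, Mizgerd and Pham \cite{JMP}, and in later versions of \cite{LWYZZ}. Each sampler requires a further construction with its own analysis. This suggests the following question.

\begin{question}
Is there one elementary lemma from which both counting and sampling follow?
\end{question}

\subsection{Our Results}

We give such a lemma and use it to prove the following theorem. Logarithms are in base two.

\begin{theorem}\label{thm:main}
Let $\Phi$ be as above, with $k \geq 2\log d + 2\log k + 5$, and let $0<\eps\leq 1/2$. A deterministic algorithm computes the number of solutions of $\Phi$ within a factor $1\pm\eps$. A randomized algorithm outputs an assignment whose law is within total variation distance $\eps$ of the uniform distribution on solutions. Both run in time $\poly(n)\,(m/\eps)^{O(dk^2)}$.
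\end{theorem}

This contains the main theorem of \cite{M}, including its running times. Theorems 6.2 and 6.4 there assume $k \geq 60\log d + 60\log k + 300$ and $\log d \geq 5\log k+20$, and take $\eps = n^{-c}$. Under these assumptions $m \leq dn \leq n^{k+1}$ and $k^5 \leq d$. So for $c \geq 1$ our running time is $n^{O(cdk^3)}$, which is polynomial in $n^{cd^2k}$.

Our approach is to compare a formula $\Psi$ with the formula $\Psi - a$ that lacks one clause. We rewrite the indicator function of the solutions of $\Psi-a$ as a multiple of the indicator function of the solutions of $\Psi$. A missing clause is inserted at the price of a correction term in which that clause is violated. We delete clauses around the violation until it is cut off from the rest of the formula, and then average it away. The deleted clauses are now missing, so we insert them again in the same way. Each violation makes a term smaller by a factor of about $2^{-k}$ and multiplies the number of terms by $O(d^2k^2)$. We can therefore stop after logarithmically many violations.

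Several ingredients come from earlier work. Adding clauses one at a time follows Wang and Yin \cite{WY}. Our deletion rule, when iterated, generates a variant of the $2$-tree expansion of \cite{LWYZZ}, and a similar branching rule appears in \cite{Ach}. The overview in \cite{JMP} unrolls that expansion into a decomposition of the same shape as our Theorem~\ref{thm:identity}. Its coefficients involve unknown ratios of solution counts, and it is used there to analyze a reversible Markov chain. Sampling by following a flow is the method of Achlioptas \cite{Ach}. Our Lemma~\ref{lem:walk} is a version of his absorption lemma that tolerates an error, and it is related to the local stopping rule of Lov\'asz and Winkler \cite{LW}.

The new step is to put deleted clauses back \emph{by the same identity that removed them}, instead of dividing by conditional probabilities. The expansion then stays linear and all of its coefficients are explicit. There is no recursion on marginals and no propagation of errors to control, since the error is just the sum of the discarded terms. We also need no canonical regrouping of inclusion--exclusion and no lemma for counting $2$-trees, and the sampler needs no expansion of its own. The proof below relies on no outside result.

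\subsection{Further Applications}

The proof never uses the fact that the constraints are disjunctions. Consider arbitrary constraints, each on at most $K$ variables with domains of size at most $q$. Suppose that each is violated with probability at most $p$ and shares variables with at most $D$ constraints, itself included. If $8pD^2 \leq 1$, the same proof gives deterministic approximate counting and approximate sampling in time $\poly(n)\,(m/\eps)^{O(KD\log q)}$. One only replaces $2^n$ and $2^{|U|}$ below by the corresponding numbers of assignments. This range includes the condition $4epD^2\leq 1$ of \cite{LWYZZ}.

\section{Preliminaries}

We regard a formula as a set of clauses, and write $F+b$ and $F-b$ for adding and removing a clause $b$. Let $\Omega=\{0,1\}^n$. For $F \subseteq \Phi$, let $\one_F$ be the indicator function of the assignments in $\Omega$ that satisfy $F$. Let $Z(F)$ be their number and $\mu_F$ the uniform distribution on them. For a function $f$ on $\Omega$ we put $\|f\| = \sum_X |f(X)|$ and $f_+=\max(f,0)$.

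Two clauses \emph{meet} if they share a variable, and they are \emph{close} if some clause of $\Phi$ meets both. Set
$$p = 2^{-k} \qquad\mbox{and}\qquad D = 2dk.$$
A uniformly random assignment violates any given clause with probability at most $p$. Each clause meets at most $D$ clauses and is close to at most $D^2$ clauses, counting itself in both cases. The hypothesis of Theorem~\ref{thm:main} says exactly that
\begin{equation}\label{eq:cond}
8pD^2 \leq 1,
\end{equation}
and we assume this from now on. We need the following form of the local lemma \cite{EL}, which has the usual proof.

\begin{lemma}\label{lem:lll}
Let $F \subseteq \Psi \subseteq \Phi$. Then $Z(\Psi)>0$, and if $|\Psi \setminus F| \leq D^2 s$ then $Z(F) \leq (4/3)^s Z(\Psi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cond} we have $(1-2p)^{D^2} \geq 3/4$. So it is enough to show that $Z(G) \geq (1-2p) Z(G-b)$ whenever $b \in G \subseteq \Phi$. We use induction on $|G|$. Let $H$ consist of the clauses of $G$ that do not meet $b$. It is obtained from $G-b$ by removing fewer than $D$ clauses, so by induction $Z(H) \leq (1-2p)^{-D} Z(G-b) \leq 2Z(G-b)$. An assignment that satisfies $G-b$ but not $G$ must satisfy $H$ and violate $b$, and these two events are independent. Hence $Z(G-b)-Z(G) \leq pZ(H) \leq 2pZ(G-b)$.
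\end{proof}

\section{A Rewriting Procedure}

Throughout this section we fix a formula $\Psi \subseteq \Phi$, a clause $a \in \Psi$ and an integer $\ell \geq 1$.

\subsection{Splitting and Averaging}

\begin{definition}
Let $F$ and $V$ be disjoint subsets of $\Psi$, where no two clauses of $V$ meet. We write $[F,V]$ for the indicator function of the assignments that satisfy every clause of $F$ and violate every clause of $V$. A \emph{term} is an expression $\gamma[F,V]$ with $\gamma$ rational. For a given term, $N$ denotes the set of clauses of $F$ that meet a clause of $V$, and $U$ denotes the set of variables that occur in $V \cup N$.
\end{definition}

Our first operation splits on whether a clause $b$ is satisfied:
\begin{equation}\label{eq:split}
[F,V] = [F+b,V] + [F,V+b].
\end{equation}
Our second operation is averaging. Let $\E_U g(X)$ be the mean of $g(Y)$ over the $2^{|U|}$ assignments $Y$ that agree with $X$ outside $U$. We have $[F,V]=[N,V]\cdot[F\setminus N,\emptyset]$, and the first factor depends only on the variables in $U$. So if no clause of $F \setminus N$ has a variable in $U$, then
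\begin{equation}\label{eq:avg}
\E_U [F,V] = \theta\,[F\setminus N,\emptyset], \qquad\mbox{where } \theta = \Pr[N \mbox{ is satisfied and all of } V \mbox{ is violated}] \leq p^{|V|}.
\end{equation}
The probability is over a uniform assignment to $U$, so it can be computed by enumeration.

We use these two operations to grow a tree of terms. A step to a left or right child is called a \emph{turn}, and the \emph{order} of a node is the number of right turns on the path to it from the root.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Rewriting Procedure}

\smallskip
The root is $[\Psi-a,\emptyset]$. At each node $\gamma[F,V]$, use the first rule that applies. If there is a choice of $b$, take the first in a fixed ordering of the clauses.
\begin{enumerate}\itemsep 1pt
\item \textsc{Stop.} If $F=\Psi$, the node is a \emph{finished} leaf. If its order is $\ell$, it is a \emph{discarded} leaf.
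\item \textsc{Insert.} If $V=\emptyset$, take $b \in \Psi\setminus F$.\\
The left child is $\gamma[F+b,\emptyset]$ and the right child is $\gamma[F,\{b\}]$.
\item \textsc{Delete.} If some $b \in F\setminus N$ has a variable in $U$, take such a clause.\\
The left child is $\gamma[F-b,V]$ and the right child is $-\gamma[F-b,V+b]$.
\item \textsc{Average.} Otherwise the node has the single child $\gamma\theta[F\setminus N,\emptyset]$ given by \eqref{eq:avg}.
\end{enumerate}
\end{minipage}}
\end{center}

In \textsc{Delete} the clause $b$ meets no clause of $V$, so the right child is again a term. A leaf cannot be of both kinds, because $V \neq\emptyset$ just after a right turn. By \eqref{eq:split}, every node with two children is equal to their sum.

As an example, let $\Psi$ consist of one clause with $k$ variables. Then \textsc{Insert} and \textsc{Average} alternate. The coefficients of the finished leaves add up to $1+p+\dots+p^{\ell-1}$, which approximates $Z(\emptyset)/Z(\Psi) = 1/(1-p)$.

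\subsection{How Fast Do the Terms Decay?}

The only nodes of order zero are the root and its left child, which is finished. The next lemma controls all the others.

\begin{lemma}\label{lem:path}
Let $g=\gamma[F,V]$ be a node of order $s \geq 1$. Then the path from the root to $g$ has at most $2D^2s$ turns, and $\|g\| \leq (4p/3)^s Z(\Psi)$.
\end{lemma}

\begin{proof}
Follow the path from the root. Each of its $s$ right turns adds one clause to $V$, where it remains until the next averaging step. Call this period the \emph{stay} of the clause. During a stay, $F$ only shrinks. Any clause that \textsc{Delete} or \textsc{Average} removes from $F$ is close to, and different from, some clause already in $V$. Charge the removal to that clause's current stay. No stay is charged more than $D^2-1$ times, so there are at most $(D^2-1)s$ removals. This bound still holds if we finish by removing the set $N$ of the node $g$ itself.

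Only $a$ was missing from $F$ at the root, and $1+(D^2-1)s \leq D^2s$. Hence the path restores at most $D^2s$ clauses to $F$, and at the node $g$ we have
\begin{equation}\label{eq:missing}
|\Psi \setminus (F\setminus N)| \leq D^2 s.
\end{equation}
Every left turn either removes or restores a clause. So the total number of turns is at most $s+(D^2-1)s+D^2s = 2D^2s$.

For the second claim, consider the quantity $|\gamma|\,p^{|V|}$, which equals $1$ at the root. A left turn preserves it, a right turn multiplies it by $p$, and by \eqref{eq:avg} an averaging step does not increase it. So it is at most $p^s$ at $g$. The clauses of $V$ share no variables with each other or with $F \setminus N$. By independence, \eqref{eq:missing} and Lemma~\ref{lem:lll},
$$\|g\| \leq |\gamma|\,p^{|V|}\, Z(F\setminus N) \leq p^s (4/3)^s Z(\Psi). \qedhere$$
\end{proof}

\subsection{The Identity}

We can now state the result from which both algorithms follow.

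\begin{theorem}\label{thm:identity}
Given $a \in \Psi \subseteq \Phi$ and $0<\delta\leq 1/2$, a deterministic algorithm running in time $\poly(n,m)\,\delta^{-O(kD)}$ finds a rational $\lambda$, terms $g_1,\dots,g_J$ and sets of variables $U_1,\dots,U_J$ such that
\begin{equation}\label{eq:identity}
\one_{\Psi-a} \;=\; \lambda\,\one_\Psi \;+\; \sum_{j=1}^J \big(g_j - \E_{U_j} g_j\big) \;+\; r, \qquad\mbox{where } \|r\| \leq \delta Z(\Psi).
\end{equation}
Moreover $\|g_j\| \leq Z(\Psi)$ for every $j$, and $J$ and all the numbers $2^{|U_j|}$ are at most $\delta^{-O(kD)}$.
\end{theorem}

\begin{proof}
Run the \textsc{Rewriting Procedure} with the least $\ell$ for which $(e/3)^\ell \leq \delta$, so that $\ell = O(\log(1/\delta))$. A path has at most $2D^2\ell$ turns by Lemma~\ref{lem:path}. It has at most $\ell$ averaging steps, since each one empties $V$. So the tree is finite. A leaf is determined by which of the turns leading to it are right turns. Hence the number of leaves of order $s\geq 1$ is at most
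\begin{equation}\label{eq:count}
\binom{2D^2s}{s} \leq (2eD^2)^s.
\end{equation}

Let $g_1,\dots,g_J$ be the nodes where \textsc{Average} is used, and let $U_1,\dots,U_J$ be their sets $U$. These nodes have order at least one, so $\|g_j\| \leq Z(\Psi)$ by Lemma~\ref{lem:path}. Every other internal node equals the sum of its children, while $g_j$ exceeds its child by $g_j - \E_{U_j}g_j$. Thus the root equals the sum of these differences plus the sum of the leaves. The finished leaves add up to a multiple $\lambda\one_\Psi$ of $\one_\Psi$. Let $r$ be the sum of the discarded leaves. By \eqref{eq:count}, Lemma~\ref{lem:path} and \eqref{eq:cond},
$$\|r\| \leq (2eD^2)^\ell\,(4p/3)^\ell\, Z(\Psi) \leq (e/3)^\ell Z(\Psi) \leq \delta Z(\Psi).$$

It remains to bound the running time. By \eqref{eq:count} and the bound on path lengths, the tree has $D^{O(\ell)}$ nodes. At each node $V\cup N$ has at most $D\ell$ clauses, so $|U| \leq 2kD\ell$. Each $\theta$ is therefore found by enumerating $\delta^{-O(kD)}$ assignments. Each coefficient $\gamma$ is, up to sign, a product of at most $\ell$ such numbers, so all arithmetic can be done exactly within the stated time.
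\end{proof}

\section{Applications}

We now prove the two halves of Theorem~\ref{thm:main}. List the clauses as $a_1,\dots,a_m$, let $\Phi_i=\{a_1,\dots,a_i\}$ and put $\delta = \eps/(4m)$. Both algorithms apply Theorem~\ref{thm:identity} with $\Psi=\Phi_i$ and $a=a_i$, for $i=1,\dots,m$. This takes time $\poly(n)\,(m/\eps)^{O(dk^2)}$.

\subsection{Approximate Counting}

\begin{theorem}\label{thm:count}
Let $\lambda_i$ be the coefficient $\lambda$ found for $\Phi_i$. Then $2^n/(\lambda_1\cdots\lambda_m)$ is within a factor $1\pm\eps$ of $Z(\Phi)$.
\end{theorem}

\begin{proof}
Sum \eqref{eq:identity} over $\Omega$. Averaging preserves sums, so the differences $g_j-\E_{U_j}g_j$ contribute nothing, and
\begin{equation}\label{eq:lambda}
|Z(\Psi-a) - \lambda Z(\Psi)| \leq \delta Z(\Psi) \leq \delta Z(\Psi-a).
\end{equation}
Thus $\lambda_i$ is within a factor $1\pm\delta$ of $Z(\Phi_{i-1})/Z(\Phi_i)$. These ratios multiply to $2^n/Z(\Phi)$. Finally, $(1+\delta)^{-m} \geq 1-\eps$ and $(1-\delta)^{-m} \leq 1+\eps$.
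\end{proof}

\subsection{Approximate Sampling}

Each difference $g_j-\E_{U_j}g_j$ describes a movement of mass between assignments that agree outside $U_j$. The sampler follows these movements. We first describe how to do this for an arbitrary flow.

\begin{definition}
Let $\beta:\Omega\to[0,\infty)$ and $\varphi:\Omega\times\Omega\to[0,\infty)$, and put $w(X) = \beta(X)+\sum_Y\varphi(X,Y)$. In each round, the \emph{$(\beta,\varphi)$-walk} moves from its position $X$ to $Y$ with probability $\varphi(X,Y)/w(X)$. With the remaining probability it stops for good. If $w(X)=0$, it stops.
\end{definition}

\begin{lemma}\label{lem:walk}
Let $\alpha$ be a probability distribution on $\Omega$, and suppose that for all $X$,
$$\alpha(X) = \beta(X) + \sum_Y \big(\varphi(X,Y)-\varphi(Y,X)\big) + \rho(X).$$
Start the $(\beta,\varphi)$-walk from $\alpha$, and let $\nu$ be the law of its position after $\tau$ rounds. Then $\|(\beta-\nu)_+\| \leq \|\rho\| + \|w\|/\tau$.
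\end{lemma}

\begin{proof}
Treat functions on $\Omega$ as row vectors. Let $P$ be the matrix of moving probabilities and $Q$ the diagonal matrix of stopping probabilities. Then $wQ=\beta$ and $wP(X)=\sum_Y \varphi(Y,X)$, so the hypothesis reads $\alpha = w-wP+\rho$.

Let $K_t = \sum_{i<t}P^iQ$. Its entry $(X,Y)$ is the probability that the walk from $X$ stops at $Y$ within $t$ rounds, so its rows sum to at most one. For $0\leq t<\tau$, telescoping gives the pointwise bound
$$\nu \;\geq\; \alpha K_t \;=\; \beta - wP^tQ + \rho K_t.$$
The nonnegative vectors $wP^tQ$ with $0 \leq t<\tau$ add up to $wK_\tau$, which has norm at most $\|w\|$. So one of them has norm at most $\|w\|/\tau$. Use this $t$, and note that $\|\rho K_t\| \leq \|\rho\|$.
\end{proof}

Given the identity \eqref{eq:identity}, we take $\beta=\lambda\one_\Psi$, which is nonnegative by \eqref{eq:lambda}, and
\begin{equation}\label{eq:flow}
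\varphi(X,Y) = \sum_{j\,:\,X \text{ and } Y \text{ agree outside } U_j} 2^{-|U_j|}\,\big(g_j(X)-g_j(Y)\big)_+ .
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Sampling Procedure}
\begin{enumerate}\itemsep 1pt
\item Choose $X \in \Omega$ uniformly at random.
\item For $i=1,\dots,m$, compute the identity \eqref{eq:identity} for $\Psi=\Phi_i$ and $a=a_i$. Update $X$ by running the $(\beta,\varphi)$-walk for $\tau=\lceil (2J+2)/\delta\rceil$ rounds.
\item Output $X$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:sample}
The \textsc{Sampling Procedure} can be implemented in time $\poly(n)\,(m/\eps)^{O(dk^2)}$ so that its output is within total variation distance $\eps$ of $\mu_\Phi$.
\end{theorem}

\begin{proof}
Consider one stage, and suppose first that $X$ starts with law exactly $\mu_{\Psi-a}$. From \eqref{eq:flow},
$$\sum_Y\big(\varphi(X,Y)-\varphi(Y,X)\big) = \sum_j \big(g_j-\E_{U_j}g_j\big)(X)
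\qquad\mbox{and}\qquad
\sum_{X,Y}\varphi(X,Y) \leq 2\sum_j\|g_j\| \leq 2JZ(\Psi).$$
Now divide both $\beta$ and $\varphi$ by $Z(\Psi-a)$, which does not change the walk. Then \eqref{eq:identity} becomes the hypothesis of Lemma~\ref{lem:walk}, with $\alpha=\mu_{\Psi-a}$ and $\|\rho\|\leq\delta$. By \eqref{eq:lambda} we have $\|\mu_\Psi-\beta\| \leq \delta$, and hence $\|w\| \leq 2+2J$. So the total variation distance between $\mu_\Psi$ and the law $\nu$ at the end of the stage is
$$\|(\mu_\Psi-\nu)_+\| \leq \|\mu_\Psi-\beta\| + \|(\beta-\nu)_+\| \leq \delta+\|\rho\|+\|w\|/\tau \leq 3\delta.$$

From any position the walk has at most $\sum_j 2^{|U_j|}$ possible moves, and their probabilities are computed directly from $\lambda$ and \eqref{eq:flow}. Simulating each round with fair coins to within total variation distance $\delta/\tau$ adds at most $\delta$ to the error of the stage. The running time now follows from the bounds in Theorem~\ref{thm:identity}.

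Each stage is a Markov kernel on all of $\Omega$, so it cannot increase the distance between two starting distributions. The initial law is $\mu_\emptyset$, and by induction the law after stage $i$ is within $4i\delta$ of $\mu_{\Phi_i}$. Taking $i=m$ gives the bound $\eps$.
\end{proof}

Theorems~\ref{thm:count} and~\ref{thm:sample} together prove Theorem~\ref{thm:main}.

\section{Conclusion}

Counting and sampling both follow from the identity \eqref{eq:identity}, whose error is bounded by multiplying the number of discarded terms by their size. As in \cite{M}, the exponent of the running time depends on $k$ and $d$, because we write out the whole tree. The randomized algorithms of \cite{LWYZZ,JMP} avoid this dependence, and the sampler of \cite{LWYZZ} is exact. We do not recover those stronger results. It would be interesting to know whether following random branches of the rewriting tree gives equally short proofs of them.

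\end{document}
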